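\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\T{\mathbb T}
\def\E{\mathbb E} \def\SL{{\rm SL}}
\def\cG{\mathcal G} \def\cR{\mathcal R} \def\cF{\mathcal F} \def\cB{\mathcal B}

\begin{document}

\title{Complex continued fractions with a prescribed denominator and small partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11J70; Secondary 11J17, 11B30.}
\footnotetext{\emph{Key words and phrases}: Complex continued fractions, Zaremba's conjecture, Korobov's bound, quadratic surds.}
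\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We prove that every large Gaussian or Eisenstein integer $q$ is the denominator of $|q|^{2-o(1)}$ reduced fractions whose partial quotients are all $O((\log|q|)^{1/4}\log\log|q|)$. This is essentially the square root of the bound given by counting. The result holds for all algorithms of radius less than $1$, and in terms of approximation it holds over every imaginary quadratic field. We deduce that each quadratic extension contains a periodic continued fraction with partial quotients bounded essentially by the fourth root of the regulator.
\end{abstract}

\section{Introduction}

The algorithm of A.~Hurwitz \cite{H} expands a quotient of two Gaussian integers into a finite continued fraction. So do the more general algorithms of Dani and Nogueira \cite{DN} and of Dani \cite{D}, over any of the five Euclidean imaginary quadratic rings. Those papers study the growth of the denominators of a given expansion. Here we prescribe the denominator $q$, and ask how small the partial quotients of a reduced fraction $a/q$ can be made by the choice of~$a$.

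For ordinary integers Zaremba conjectured an absolute bound. Korobov \cite{Ko} obtained $O(\log q)$ for prime $q$, and this stood for sixty years, until Moshchevitin, Murphy and Shkredov \cite{MMS} gained a factor $\log\log q$. Bourgain and Kontorovich \cite{BK} proved the conjecture for almost all $q$. In recent preprints Shkredov \cite{S} has announced the bound $O(\sqrt{\log q})$, and then an absolute bound, for a class of $q$ containing the primes, and Zhang \cite{Z} has announced the extension of the latter to all $q$.

For Gaussian integers the conjecture was formulated by Gonz\'alez Robert, Hussain and Shulga \cite{GHS}, who verified it for the powers of $2$, $3$, $5$, $-2\pm i$ and $-3\pm i$. For a general complex $q$ a counting argument gives the bound $(\log|q|)^{1/2+o(1)}$. This is the counterpart of Korobov's bound, since a complex partial quotient exceeds $M$ with probability about $M^{-2}$. We know of nothing better in the literature.

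In this paper we prove the bound
$$O\big((\log|q|)^{1/4}\log\log|q|\big)$$
for \emph{every} large denominator $q$, and show that $|q|^{2-o(1)}$ numerators achieve it (Theorem~\ref{main} and Corollary~\ref{maincor}). In \S7 we apply this to the complex form of McMullen's problem \cite{Mc} on periodic expansions with small partial quotients in a given field. We do not reach an absolute bound, so the conjecture of \cite{GHS} remains open.

As in \cite{MMS}, the beginning of the expansion is controlled through $a/q$ and its end through $a^{-1}/q$, and expansion in $\SL_2(\Z/n\Z)$ shows that these two controls are independent. The difficulty lies in the stretch left over in the middle. We have not been able to carry over its treatment in \cite{S}, and we do not use it. Instead we replace $a$ by its multiples $ra$, for $r$ in a large set of divisors of one integer. The multipliers which produce a large partial quotient at a given place form one of comparatively few sets. A martingale argument shows that the multipliers which are good at both ends cannot concentrate on any of these sets. This use of multipliers was suggested by the method of Burgess \cite{Bu} and by the rigidity of joinings of diagonal actions \cite{EL}, though no result from either is needed.

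We quote one deep result, Theorem~\ref{flat}. For square-free moduli it is due to Bourgain, Gamburd and Sarnak \cite{BGS}, and this case suffices when $q$ is square-free, in particular for all primes. For other $q$, and hence for Corollary~\ref{fields}, we rely on its extension to all moduli in the preprint \cite[\S2]{Z}.

\section{Preliminaries on partial quotients and approximation}

Let $K$ be an imaginary quadratic field and $\Gamma=\Z+\Z\tau$ its ring of integers. Implied constants, and the meaning of ``large'', depend only on $\Gamma$. For $z\in\C$ put
$$c(z)=\inf\{|x|\,|xz-m| : x,m\in\Gamma,\ x\neq0,\ xz\neq m\}.$$

By an \emph{algorithm of radius} $\rho<1$ we mean a map $f:\C\to\Gamma$ with $|z-f(z)|\le\rho$ for all $z$. The nearest integer algorithms of the five Euclidean rings are examples; see \cite[Remark 2.5]{D}. Starting with $z_0=z$ we put $a_n=f(z_n)$ and $z_{n+1}=(z_n-a_n)^{-1}$, stopping if $z_n=a_n$. The $a_n$ are the partial quotients of $z$. Their connection with $c(z)$ is well known (cf.\ \cite{Hi}), and we need it in the following form.

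\begin{proposition}\label{pq}
If $c(z)>0$, then for any algorithm of radius $\rho<1$ the partial quotients of $z$ with $n\ge1$ satisfy
$$|a_n|\le 1+\frac1{(1-\rho^2)c(z)}.$$
\end{proposition}

\proof Define $p_n,q_n$ by the usual recurrences, with $p_{-1}=q_0=1$, $q_{-1}=0$ and $p_0=a_0$, and let $\theta_n=q_nz-p_n$. Whenever $z_{n+1}$ is defined we have $\theta_n=(-1)^n(z_1\cdots z_{n+1})^{-1}$, as in \cite[Proposition 2.1]{D}. Thus
$$0<|\theta_n|=|\theta_{n-1}|/|z_{n+1}|\le\rho|\theta_{n-1}|<1,$$
which forces $q_n\neq0$. Since $|q_n\theta_{n-1}-q_{n-1}\theta_n|=1$, the numbers $u_n=|q_n\theta_{n-1}|$ satisfy $u_0=1$ and $u_n\le1+\rho^2u_{n-1}$. Hence $u_n\le(1-\rho^2)^{-1}$. The assertion follows from $c(z)\le|q_n\theta_n|=u_n/|z_{n+1}|$ and $|a_{n+1}|\le|z_{n+1}|+1$. \qed

\medskip
From now on $q\in\Gamma$ has large absolute value. We put
$$L=\log|q|,\qquad \lambda=\log L,\qquad M=L^{1/4}\lambda,$$
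$$d=\lfloor L^{1/2}\lambda^{-3/2}\rfloor,\quad R=2^d,\qquad w=\lfloor L^{1/2}\lambda^{-1/4}\rfloor,\quad N=2^w,$$
and define the integer $J$ by $N^{J+5}\le|q|<N^{J+6}$. These choices ensure that, as $|q|\to\infty$,
\begin{equation}\label{par}
L/M^2=o(d),\qquad d\lambda=o(w),\qquad w\lambda^2/M^2=o(1).
\end{equation}
Also, $L$, $M$ and $J$ are all $R^{o(1)}$.

Let $U_q$ be the group of units of $\Gamma/q\Gamma$ and $\varphi(q)$ its order. By Mertens' estimate, $\varphi(q)\gg|q|^2\lambda^{-2}$. The symbol $\E$ denotes an average, and $\E_a$ is the average over $a\in U_q$. For such $a$ let
$$\Lambda_a=\{(x,y)\in\Gamma^2 : y\equiv ax \pmod q\}.$$
Then
\begin{equation}\label{lat}
c(a/q)=\min\{|xy|/|q| : (x,y)\in\Lambda_a,\ xy\neq0\}.
\end{equation}

We identify $\T=\C/\Gamma$ with $\R^2/\Z^2$ by the basis $1,\tau$, and give it measure $1$. For a positive integer $m$, let $\cG(m)$ be the partition of $\T$ into the $m^2$ \emph{cells} $m^{-1}(k+[0,1)^2)$, $k\in\Z^2$. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$.

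\section{Independence of a residue and its inverse}

In this section we show that $a/q$ and $a^{-1}/q$ are nearly independent at scales somewhat coarser than $1/|q|$. The argument follows the scheme of Bourgain and Gamburd \cite{BG}, \cite{BGS}, as applied over $\Z$ in \cite{MMS} and \cite{Z}. Although the modulus is complex, matrices with rational integer entries will suffice.

Write $G_n=\SL_2(\Z/n\Z)$. For a measure $\mu$ on $G_n$ let $\|\mu\|_2^2=\sum_x\mu(x)^2$.

\begin{definition}
A probability measure $\mu$ on $G_n$ is \emph{$(\kappa,\omega)$-spread} if
$$\mu\{x : {\rm tr}(gx)\equiv t \pmod m\}<m^{-\kappa}$$
for every divisor $m>n^\omega$ of $n$, every $t\in\Z$, and every integer matrix $g$ which is nonzero modulo each prime factor of $m$.
\end{definition}

This property is preserved under convolution with any probability measure. The following is the $\ell^2$-flattening theorem of \cite[\S2]{Z}. For square-free $n$ it goes back to \cite[\S4]{BGS}.

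\begin{theorem}\label{flat}
Given $\gamma,\kappa>0$ there are $\omega,\eta\in(0,1)$ with the following property. If $n$ is sufficiently large and $\mu$ is a $(\kappa,\omega)$-spread probability measure on $G_n$ with $\|\mu\|_2>n^{-3/2+\gamma}$, then $\|\mu*\mu\|_2<n^{-\eta}\|\mu\|_2$.
\end{theorem}

Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. A representation of $\SL_2(\Z)$ has \emph{level} $n$ if it factors through $G_n$, but not through $G_m$ for any proper divisor $m$ of~$n$.

\begin{proposition}\label{gap}
There are absolute constants $\delta,\kappa_1\in(0,1)$ such that the following holds for large $N$. Let $H=\lfloor N^\delta\rfloor$, let $Q\le H$ be a positive integer, and let $g_i=u^{2i}v^{2Qi}$. Then every irreducible unitary representation $\pi$ of level $n\ge N^{1/20}$ satisfies
$$\Big\|\frac1H\sum_{i=1}^H\pi(g_i)\Big\|\le N^{-\kappa_1}.$$
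\end{proposition}

\proof The matrices $u^2$ and $v^{2Q}$ generate a free group of rank two. The elements $g_ig_{i-1}^{-1}=u^{2i}v^{2Q}u^{2-2i}$ belong to the Schreier basis of the kernel of the homomorphism $u^2\mapsto1$, $v^{2Q}\mapsto-1$ to $\Z$. Hence $g_1,\dots,g_H$ freely generate a free group. For even $k$ let $\nu_k$ be the law of $g_{i_1}g_{i_2}^{-1}\cdots g_{i_{k-1}}g_{i_k}^{-1}$, with independent uniform indices.

Consider this product as a walk on the Cayley tree. To end at a given vertex it must move towards that vertex in at least $k/2$ steps, and at each step at most one index does so. Every point therefore has mass at most $2^kH^{-k/2}$. A coset of a cyclic subgroup contains at most $4k+1$ words of length at most $k$, so its mass is at most $H^{-k/3}$, as $H$ is large.

Let $V$ be a proper affine subspace of the space of real $2\times2$ matrices which meets $\SL_2(\R)$. Its stabiliser in our free group, under left multiplication, is cyclic. Indeed a non-cyclic subgroup is Zariski dense in $\SL_2$, and $V$ would then contain $\SL_2(\R)$, whose affine span is the whole space. Let $b_i$ be the supremum of $\nu_{(i+1)k}(V)$ over affine subspaces of dimension at most $i$. Then $b_0\le H^{-k/3}$. For $1\le i\le3$ take independent $y,y',x$ with laws $\nu_k,\nu_k,\nu_{ik}$. By Cauchy--Schwarz,
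$${\rm Prob}(yx\in V)^2\le{\rm Prob}(x\in y^{-1}V\cap y'^{-1}V).$$
Either the two subspaces coincide or their intersection has smaller dimension. So $b_i^2\le H^{-k/3}+b_{i-1}$, and we get $b_3\le2H^{-k/24}\le H^{-k/25}$.

Now let $m\ge H^{106}$, and let $k=k(m)$ be the largest even number with $H^{53k}\le m$; thus $m<H^{106k}$. The matrices in the support of $\nu_{4k}$ have entries at most $(10H^3)^{4k}\le H^{13k}$ in absolute value. Suppose that five of them, $x_0,\dots,x_4$, satisfy ${\rm tr}(gx)\equiv t\pmod m$, with $g$ as in the definition. Then the determinant of the four vectors $x_i-x_0\in\Z^4$ is divisible by $m$. Its absolute value is less than $H^{53k}$, so it vanishes. Thus the solutions of the congruence in the support lie in a proper affine subspace, and have mass at most $H^{-k/25}<m^{-1/2650}$. The same bound follows for $\nu_l$, for all even $l\ge4k$.

Take $\omega,\eta$ from Theorem~\ref{flat} for $\gamma=1/8$ and $\kappa=1/2650$, and put $\delta=\omega/2120$. Then $n^\omega\ge H^{106}$, so the image of $\nu_{4k(n)}$ in $G_n$ is $(\kappa,\omega)$-spread. Applying the theorem at most $\lceil2/\eta\rceil$ times, we find an even $l\ll\log n/\log H$ for which the image $\mu$ of $\nu_l$ has $\|\mu\|_2\le n^{-3/2+1/8}$.

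Write $\pi$ as a tensor product of representations $\pi_p$ of $G_{p^e}$, over the prime powers $p^e$ exactly dividing $n$. The kernel of $G_{p^e}\to G_{p^{e-1}}$ is generated by conjugates of $u^{p^{e-1}}$, so $\pi_p(u)$ has an eigenvalue of order $p^e$. As $u$ is conjugate to $u^{x^2}$ for each unit $x$, we get $\dim\pi_p\ge p^{e-1}(p-1)/4$. Hence $\dim\pi\ge n^{1/2}$ for large $n$.

Finally, let $T$ be the operator in the statement, so that $\pi(\mu)=(TT^*)^{l/2}$. The Plancherel formula gives
$$n^{1/2}\|T\|^{2l}\le\dim\pi\,\|\pi(\mu)\|^2\le n^3\|\mu\|_2^2\le n^{1/4}.$$
Thus $\|T\|\le n^{-1/(8l)}$, and the bound on $l$ finishes the proof. \qed

\begin{proposition}\label{indep}
There is an absolute constant $\kappa_2>0$ with the following property. Let $Q\le N^\delta$ be a positive integer coprime to $q$. Let $F,G:\T\to[-1,1]$ be constant on the cells of $\cG(m)$, where $m\le|q|N^{-4}$. Then
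$$\E_a\,F(a/q)\,G((Qa)^{-1}/q)=\int F\int G+O(N^{-\kappa_2}).$$
\end{proposition}

\proof Regard $F$ and $G$ as functions on $A=\Gamma/q\Gamma$, through $a\mapsto a/q$. A cell multiplied by $q$ is a parallelogram of fixed shape with sides at least $N^4$. Counting lattice points, we see that the means of $F$ and $G$ on $A$ differ from their integrals by $O(N^{-4})$. We see also that
\begin{equation}\label{slow}
\E_{a\in A}|F(a+h)-F(a)|^2\ll N^{-3}\qquad(h\in\Gamma,\ |h|\ll N),
\end{equation}
and likewise for $G$.

Let $\mathbb P$ be the projective line over $A$, with each point given mass $|q|^{-2}$. Define functions on $\mathbb P$ by $F^+([a:1])=F(a)$ and $G^-([1:Qb])=G(b)$, both being zero elsewhere. Then
$$\langle F^+,G^-\rangle=|q|^{-2}\sum_{a\in U_q}F(a)G((Qa)^{-1}).$$
Split each of $F,G$ into a constant and a function of mean zero on $A$. As $|q|^2/\varphi(q)\ll\lambda^2=N^{o(1)}$, it suffices to bound this inner product by a negative power of $N$ when $F,G$ are bounded, satisfy \eqref{slow}, and one of them has mean zero.

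The group $\SL_2(\Z)$ acts on $\mathbb P$ through $G_{n_0}$, where $n_0$ is the least positive integer in $q\Gamma$. The matrix $u^{2i}$ sends $[a:1]$ to $[a+2i:1]$, and $v^{2Qi}$ sends $[1:Qb]$ to $[1:Q(b+2i)]$. By \eqref{slow},
$$\langle F^+,G^-\rangle=\langle F^+,g_iG^-\rangle+O(N^{-1})\qquad(1\le i\le H).$$
Let $\Pi$ be the projection onto the sum of the irreducible components of level less than $N^{1/20}$. Averaging over $i$ and using Proposition~\ref{gap}, we obtain
$$|\langle F^+,G^-\rangle|\ll N^{-\kappa_1}+\|\Pi F^+\|\,\|\Pi G^-\|.$$
We shall show that $\|\Pi F^+\|^2\ll\lambda N^{-1/10}$ if $F$ has mean zero. The argument for $G^-$ is the same.

Fix $n\mid n_0$. A vector of level $n$ is fixed by the matrices ${\rm diag}(x,x^{-1})$, where $x$ runs over the units modulo $n_0$ with $x\equiv1\pmod n$. So the component of $F^+$ of level $n$ has norm at most $\|DF\|$, where $DF(a)=\E_xF(x^2a)$. Let $S$ be the average of the translations by $i+i'\tau$, $0\le i,i'<N$, and let $\widehat S(\chi)$ be its eigenvalue on an additive character $\chi$ of $A$. We have $\|F-SF\|\ll N^{-1}$. Cauchy--Schwarz on each orbit of characters gives
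$$\|DSF\|^2\le\|F\|^2\max_{\chi\neq1}\E_x|\widehat S(\chi^{x^2})|^2.$$

If $\chi\ne1$, one of $\chi(1),\chi(\tau)$ equals $e(b/k)$, with $k>1$, $k\mid n_0$ and $(b,k)=1$. Then $|\widehat S(\chi^{x^2})|^2\le\Theta(bx^2/k)$, where $\Theta(t)=|N^{-1}\sum_{0\le h<N}e(ht)|^2$. For $k\le N^{1/2}$ this is at most $1/N$. Suppose $k>N^{1/2}$. Modulo $k$ the variable $x$ is uniform on a group of units of index at most $n$, which has $\gg k/(n\lambda)$ elements. We extend the sum to all residues by positivity and expand $\Theta$. The bounds for Gauss sums and for the divisor function then give
$$\E_x\Theta(bx^2/k)\ll\frac{n\lambda}N\sum_{|h|<N}\Big(\frac{(h,k)}k\Big)^{1/2}\ll n\lambda(N^{-1}+k^{-2/5})\ll n\lambda N^{-1/5}.$$
Thus $\|DF\|^2\ll n\lambda N^{-1/5}$, and summing over $n<N^{1/20}$ gives the required bound. \qed

\begin{remark}
Theorem~\ref{flat} has been used only for divisors of $n_0$, and it will not be used again. If the ideal $q\Gamma$ is square-free then so is $n_0$.
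\end{remark}

\section{A weight avoiding the good approximations}

We next make a Cantor set construction of the usual kind. What matters for us is that the density increases only slightly at each stage.

\begin{proposition}\label{weight}
There are a positive number $\varepsilon\ll w/M^2$ and non-negative functions $\psi_0=1,\psi_1,\dots,\psi_J$ on $\T$ such that, for $1\le j\le J$,

i) $\psi_j$ is constant on the cells of $\cG(N^j)$, and its mean on each cell of $\cG(N^{j-1})$ is the value of $\psi_{j-1}$ there;

ii) $\psi_j\le(1+\varepsilon)\psi_{j-1}$;

iii) if $\psi_J(z)>0$, then $|x|\,|xz-m|\ge1/M$ for all $x,m\in\Gamma$ with $0<|x|^2\le|q|N^{-7}$.
\end{proposition}

\proof Put $X_j=N^jM^{-1/2}$, so that $X_0<1$ and $X_J\ge|q|N^{-7}$. Call a cell of $\cG(N^j)$ \emph{rejected} if it meets a disc with centre $m/x$ and radius $1/(M|x|^2)$, for some $x,m\in\Gamma$ with $X_{j-1}<|x|^2\le X_j$.

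Fix a cell of $\cG(N^{j-1})$, and consider the discs with $Y/2<|x|^2\le Y$. Their distinct centres are at least $1/Y$ apart, so $O(1+Y^2N^{2-2j})$ centres are relevant to this cell. The discs about one centre meet $O(1+N^{2j}M^{-2}Y^{-2})$ cells of $\cG(N^j)$. Among the $N^2$ subcells, the proportion rejected on their account is therefore
$$\ll N^{-2}+M^{-2}+(Y/N^j)^2+(N^{j-1}/MY)^2.$$
We sum over $Y=2^{-i}X_j$, $0\le i<w$. The last two terms give geometric series with sum $O(1/M)$. As $M\le w\le N$, the total proportion is $O(w/M^2)$.

Define $\psi_j$ by distributing the mass of $\psi_{j-1}$ on each cell equally among its subcells which are not rejected. The three assertions follow. \qed

\medskip
We write $\psi=\psi_J$, $\Delta_j=\psi_j-\psi_{j-1}$ and $B=(1+\varepsilon)^J$. Since $Jw\ll L$, we have by \eqref{par}
\begin{equation}\label{B}
\int\psi=1,\qquad \psi_j,\,|\Delta_j|\le B,\qquad\log B\ll L/M^2,\qquad B=R^{o(1)}.
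\end{equation}

\section{Systems of multipliers}

\begin{definition}
Take $2d$ distinct rational primes $p_{i,0},p_{i,1}$ $(1\le i\le d)$ in $[L^3,2L^3]$, none dividing $|q|^2$. The associated \emph{system of multipliers} is the set $\cR$ of the $R=2^d$ products $\prod_ip_{i,e_i}$, with $(e_i)\in\{0,1\}^d$. We denote by $Q$ the product of all $2d$ primes, and put $r^*=Q/r$ for $r\in\cR$.
\end{definition}

The map $r\mapsto r^*$ is an involution of $\cR$. We have $\log Q\asymp d\lambda$, so $M\le R\le Q=N^{o(1)}$. For $r\in\cR$ the function $z\mapsto\Delta_j(rz)$ is constant on the cells of $\cG(QN^j)$. Let $E_j$ be the operator of averaging over these cells. For $2\le j\le J$ we measure the local correlations of the dilates of $\Delta_j$ by the function
$$\sigma_j=\E_{r,r'\in\cR}\,|E_{j-2}D_{r,r'}|,\qquad\text{where }D_{r,r'}(z)=\Delta_j(rz)\Delta_j(r'z).$$

\begin{proposition}\label{choice}
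There is a system of multipliers with $\sum_{j=2}^J\int\sigma_j\le R^{-1/5}$.
\end{proposition}

\proof There are $\gg L^3/\lambda$ admissible primes. Form $2d$ disjoint sets of at least $L^2$ of them, and choose one prime from each set, uniformly and independently. Fix $j$ and write $\Delta=\Delta_j$. By Cauchy--Schwarz and \eqref{B}, it suffices to show that $\|E_{j-2}D_{r,r'}\|_2^2$ is $O(B^4R^{-1/2})$ on average over the primes and over $r,r'$.

Let $h,h'$ be independent and uniform in the square $[0,N^{3/2-j})^2$, and put $\xi=h-h'$. The side of this square is $QN^{-1/2}$ times that of a cell of $\cG(QN^{j-2})$. So replacing $D_{r,r'}(z)$ by $\E_hD_{r,r'}(z+h)$ changes its mean on such a cell by $O(B^2QN^{-1/2})$. Hence
$$\|E_{j-2}D_{r,r'}\|_2^2\ll B^4/R+I,\qquad I=\E_\xi\int D_{r,r'}(z)D_{r,r'}(z+\xi)\,dz.$$
Put $A_\xi(z)=\Delta(z)\Delta(z+\xi)$. The integrand is $A_{r\xi}(rz)A_{r'\xi}(r'z)$, so
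$$I=\E_\xi\sum_{rk+r'k'=0}\widehat A_{r\xi}(k)\widehat A_{r'\xi}(k'),$$
where $k,k'\in\Z^2$. Let $I_0$ be the term $k=k'=0$ and $I_1$ the rest.

We have
$$I_0=\sum_{k,k'\in\Z^2}|\widehat\Delta(k)|^2\,|\widehat\Delta(k')|^2\,\big|\E_h\,e((rk+r'k')\cdot h)\big|^2.$$
Put $k_0=N^{j-5/4}$, and let $g$ be the part of the Fourier series of $\Delta$ with $|k|\le k_0$. As $\Delta$ has mean zero on each cell of $\cG(N^{j-1})$, the Poincar\'e inequality on these cells gives
$$\|g\|_2^2=\langle\Delta,g\rangle\ll BN^{1-j}k_0\|g\|_2.$$
So the terms with $|k'|\le k_0$ contribute $O(B^4N^{-1/2})$. Given $r$, $k$ and $k'$ with $|k'|>k_0$, at most one integer $r'$ has $|rk+r'k'|\le k_0/2$. For every other $r'$ the last factor in $I_0$ is $\ll(N^{j-3/2}/k_0)^2=N^{-1/2}$. Thus $\E_{r'}I_0\ll B^4/R$ for every choice of the primes.

In $I_1$ the vector $k$ is divisible by $t=r'/(r,r')$. Hence
\begin{equation}\label{I1}
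|I_1|\le B^2\,\E_\xi\Big(\sum_{k\neq0,\ t\mid k}|\widehat A_{r\xi}(k)|^2\Big)^{1/2}.
\end{equation}
A translation by $y$ changes $A_{r\xi}$ only on a set of measure $O(N^j|y|)$. Apply Parseval's formula to the difference, and average over $y$ in a square of side $|q|^{-2}$. This shows that the $k$ with $|k|>|q|^2$ contribute $O(B^4N^j|q|^{-2})=O(B^4/R)$ to the inner sum.

Any other $k\neq0$ is divisible by at most $3L$ primes. Fix the index vectors in $\{0,1\}^d$ of $r$ and $r'$, differing in $i$ places say, and fix the prime factors of $r$. Then $A_{r\xi}$ is determined, while $t$ is a product of $i$ primes which are still independent. So $t\mid k$ with probability at most $(3/L)^i$. The average of this over the index vector of $r'$ is $2^{-d}(1+3/L)^d\ll1/R$. The inner sum in \eqref{I1} is therefore $O(B^4/R)$ on average, and $|I_1|$ is $O(B^4R^{-1/2})$ on average, as required. \qed

\medskip
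We fix such a system $\cR$, and turn to the approximations not covered by Proposition~\ref{weight}. Call $Y$ a \emph{middle scale} if it is a power of $2$ with $|q|^{1/2}N^{-4}\le Y\le|q|^{1/2}N^4$. There are $O(w)$ middle scales. Let $\cB(Y)$ be the set of $a\in U_q$ for which $\Lambda_a$ contains a nonzero vector $(x,y)$ with
$$|x|\le Y,\qquad|y|\le2|q|/(MY).$$
Define $\cB'(Y)$ in the same way, with both bounds doubled.

\begin{proposition}\label{patterns}
i) For every middle scale $Y$ we have $\#\cB'(Y)\ll\varphi(q)\lambda^2/M^2$.

ii) There is a family $\cF$ of at most $Q^{O(1)}$ subsets of $\cR$ such that, for every $a\in U_q$ and every middle scale $Y$, some $W\in\cF$ satisfies
$$\{r\in\cR : ra\in\cB(Y)\}\subset W\subset\{r\in\cR : ra\in\cB'(Y)\}.$$
\end{proposition}

\proof i) Put $Y'=4|q|/(MY)$. Since $2Y,Y'<|q|$ and $a$ is a unit, both coordinates of the vector in question are nonzero. Given $x\ne0$, let $n$ be the norm of the ideal $x\Gamma+q\Gamma$. This ideal contains $y$. Its points are at least $\sqrt n$ apart, so there are $O(Y'^2/n)$ possible $y\neq0$. For each of them the congruence $ax\equiv y$ has $n$ solutions modulo $q$. Hence $\#\cB'(Y)\ll Y^2Y'^2\ll|q|^2/M^2$, which gives (i).

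ii) The lattice $\Lambda=\{(x/Y,\,yY/|q|) : (x,y)\in\Lambda_a\}$ in $\C^2$ has covolume depending only on $\Gamma$. For $x,y\in\Gamma$ we have $(x,y)\in\Lambda_{ra}$ if and only if $(rx,y)\in\Lambda_a$. So $ra\in\cB(Y)$ exactly when $\Lambda$ contains a nonzero vector $(x',y')$ with
\begin{equation}\label{box}
Yx'\in r\Gamma,\qquad|x'|\le r,\qquad|y'|\le2/M.
\end{equation}
The same holds for $\cB'(Y)$, with the two bounds doubled.

If $\Lambda$ has a nonzero vector of length at most $Q^{-2}$, then $r$ times this vector satisfies \eqref{box}, and $W=\cR$ will do. Otherwise reduction theory gives a $\Z$-basis $(x_i',y_i')$, $1\le i\le4$, whose lengths exceed $Q^{-2}$ and have bounded product. Each length is then $O(Q^6)$. By Cramer's rule a vector satisfying \eqref{box} has coordinates $O(Q^3)$ in this basis.

Let the \emph{type} of $(a,Y)$ consist of the residues of the $Yx_i'$ modulo $Q\Gamma$, together with the cubes containing the basis vectors in a fixed mesh of side $Q^{-5}$. There are $Q^{O(1)}$ types. Suppose two pairs have the same type, and a vector of the first lattice satisfies \eqref{box}. The vector with the same coordinates in the second lattice satisfies the same divisibility condition, and lies within $O(Q^{-2})$ of the first. It therefore satisfies the doubled bounds. We may thus take for $W$ the union of the sets $\{r : ra\in\cB(Y)\}$ over all pairs $(a,Y)$ of the given type. \qed

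\section{Small partial quotients for every denominator}

We can now prove the main result. Recall that $M=(\log|q|)^{1/4}\log\log|q|$.

\begin{theorem}\label{main}
Let $\Gamma$ be the ring of integers of an imaginary quadratic field. There is a constant $C$ such that, for every $q\in\Gamma$ with $|q|\ge C$, at least $\varphi(q)|q|^{-C/M^2}$ residues $a\in U_q$ satisfy
$$c(a/q)\ge1/M.$$
\end{theorem}

We give the residue $a$ the weight
$$\Phi(a)=\psi(a/q)\,\psi(a^{-1}/q).$$
The main step is to show that, for most $a$, no member of $\cF$ receives much more than its share of the weights $\Phi(ra)$.

\begin{proposition}\label{share}
For all $a\in U_q$ outside a set of proportion $O(R^{-1/10})$, we have
$$\E_{r\in\cR}\,1_W(r)\Phi(ra)\le4\,\frac{\#W}R+R^{-1/50}\qquad\text{for every }W\in\cF.$$
\end{proposition}

\proof Put $\alpha=a/q$ and $\beta=(Qa)^{-1}/q$, so that $\Phi(ra)=\psi(r\alpha)\psi(r^*\beta)$. For each $W\in\cF$ we consider two systems of coefficients $b=(b_r)$, each $b_r$ being a function on $\T$:
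$$b_r(z')=1_W(r)\psi(r^*z')\qquad\text{and}\qquad b_r(z')=1_W(r^*).$$
In both cases $0\le b_r\le B$. We claim that, outside a set of $a$ of proportion $O(R^{-1/10})$, all these systems satisfy
\begin{equation}\label{claim}
\E_r\,b_r(\beta)\psi(r\alpha)\le2\,\E_r\,b_r(\beta)+R^{-1/45}.
\end{equation}
The claim implies the proposition. Indeed, the involution $a\mapsto(Qa)^{-1}$ exchanges $\alpha$ and $\beta$, so outside another such set the second system gives
$$\E_r\,1_W(r)\psi(r^*\beta)\le2\,\#W/R+R^{-1/45}.$$
We then insert this in \eqref{claim} for the first system.

For $2\le j\le J$ let $\chi_j$ be the indicator function of $\{\sigma_j\le R^{-1/10}\}$. It is constant on the cells of $\cG(QN^{j-2})$. Since $Q\le N^\delta$ and $QN^J\le|q|N^{-4}$, Proposition~\ref{indep} applies to functions constant on the cells of $\cG(QN^J)$. Together with Proposition~\ref{choice} and Markov's inequality, it shows that $\chi_j(\alpha)=1$ for all $j$, outside a set of $a$ of proportion $O(R^{-1/10})$.

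Fix a system $b$ and put
$$V_j(z,z')=\chi_j(z)\big(\E_r\,b_r(z')\Delta_j(rz)\big)^2.$$
As a function of $z$ this is constant on the cells of $\cG(QN^j)$, and
$$E_{j-2}V_j\le B^2\chi_j\sigma_j\le R^{-1/11}.$$
Let $s=\lceil C_1\lambda\rceil$, with $C_1$ a constant to be chosen. Let $j_1<\dots<j_s$ be indices in $[2,J]$, no two of them consecutive. Then all factors of $\prod_iV_{j_i}$ except the last are constant in $z$ on the cells of $\cG(QN^{j_s-2})$. Removing the factors one at a time, beginning with the last, we get
$$\int\prod_{i=1}^sV_{j_i}(z,z')\,dz\le R^{-s/11}\qquad\text{for every }z'.$$

On expanding the squares, the product becomes an average of functions $F(z)G(z')$, with $F$ and $G$ bounded by $B^{2s}$ and constant on the cells of $\cG(QN^J)$. By \eqref{par} we have $R^s=N^{o(1)}$. Proposition~\ref{indep} therefore yields
\begin{equation}\label{moment}
\E_a\prod_{i=1}^sV_{j_i}(\alpha,\beta)\le R^{-s/11}+O(B^{4s}N^{-\kappa_2})\le2R^{-s/11}.
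\end{equation}
Call $j$ \emph{exceptional} for $(a,b)$ if $V_j(\alpha,\beta)>R^{-1/22}$. By \eqref{moment}, the proportion of $a$ for which some system $b$ has $s$ exceptional indices, no two consecutive, is at most
$$4\,\#\cF\,J^sR^{-s/22}.$$
As $J=R^{o(1)}$ and $\#\cF\le R^{O(\lambda)}$, we can choose $C_1$ so that this is at most $1/R$.

Let $a$ lie outside the two sets now excluded, and let $b$ be any of the systems. There are fewer than $s$ exceptional indices of each parity. Put
$$Z_j=\E_r\,b_r(\beta)\psi_j(r\alpha).$$
If $j\ge2$ is not exceptional then $Z_j\le Z_{j-1}+R^{-1/44}$, because $\chi_j(\alpha)=1$. The remaining indices, including $j=1$, number at most $2s$. For them we use $Z_j\le(1+\varepsilon)Z_{j-1}$, which follows from Proposition~\ref{weight}(ii) and $b_r\ge0$. Hence
$$Z_J\le(1+\varepsilon)^{2s}(Z_0+JR^{-1/44}).$$
Since $\varepsilon s\ll w\lambda/M^2=o(1)$, this proves \eqref{claim}. \qed

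\medskip
\noindent{\it Proof of Theorem~\ref{main}}: By Proposition~\ref{indep}, with $1$ in place of $Q$, and by \eqref{B},
\begin{equation}\label{total}
\E_a\Phi(a)=1+O(B^2N^{-\kappa_2})=1+o(1).
\end{equation}
Let $Y$ be a middle scale. Multiplication by any $r\in\cR$ permutes $U_q$. For each $a$ take the set $W$ given by Proposition~\ref{patterns}(ii) and apply Proposition~\ref{share}, using $\Phi\le B^2$ for the excluded $a$. We obtain
\begin{align*}
\E_a\,\Phi(a)1_{\cB(Y)}(a)&=\E_a\E_r\,\Phi(ra)1_{\cB(Y)}(ra)\\
&\le4\,\E_a\E_r\,1_{\cB'(Y)}(ra)+R^{-1/50}+O(B^2R^{-1/10}).
\end{align*}
By Proposition~\ref{patterns}(i) this is $O(\lambda^2/M^2)$. The sum over all middle scales is thus $O(w\lambda^2/M^2)=o(1)$. Comparing with \eqref{total}, we find that at least $\varphi(q)/(2B^2)$ residues $a$ have $\Phi(a)>0$ and lie in no $\cB(Y)$. By \eqref{B} this number is at least $\varphi(q)|q|^{-C/M^2}$, for a suitable $C$.

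Let $a$ be such a residue, and suppose that $c(a/q)<1/M$. By \eqref{lat} there is $(x,y)\in\Lambda_a$ with $0<|xy|<|q|/M$. As $\psi(a/q)>0$, Proposition~\ref{weight}(iii) gives $|x|^2>|q|N^{-7}$. As $(y,x)\in\Lambda_{a^{-1}}$ and $\psi(a^{-1}/q)>0$, it also gives $|y|^2>|q|N^{-7}$, whence $|x|^2<|q|N^7$. The power of two $Y$ with $Y/2<|x|\le Y$ is therefore a middle scale, and $|y|<2|q|/(MY)$. So $a\in\cB(Y)$, a contradiction. \qed

\medskip
Combining the theorem with Proposition~\ref{pq} gives the statement about partial quotients.

\begin{corollary}\label{maincor}
Let $\Gamma$ be the ring of Gaussian integers, the ring of Eisenstein integers, or one of the other three Euclidean imaginary quadratic rings. For every large $q\in\Gamma$ there are $|q|^{2-o(1)}$ residues $a$ coprime to $q$ such that, for every algorithm of radius $\rho<1$, the partial quotients of $a/q$ satisfy
$$|a_n|\le1+\frac{(\log|q|)^{1/4}\log\log|q|}{1-\rho^2}\qquad(n\ge1).$$
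\end{corollary}

\section{Quadratic surds with small partial quotients}

Over $\Z$, Mercat \cite{Me} observed that a fraction whose denominator comes from a Pell equation gives rise to a periodic continued fraction in the corresponding field. The following is a complex version of his idea, proved with quadratic forms so as to be independent of the algorithm.

\begin{proposition}\label{surd}
Let $a,q\in\Gamma$ be coprime, with $|q|\ge6$, and let $\zeta$ be the root of $X^2-qX+1$ with $|\zeta|<1$. Then $z=(a-\zeta)/q$ is a quadratic surd over $K$, and
$$c(z)\ge\tfrac19\min\{1,c(a/q)\}.$$
\end{proposition}

\proof The number $\zeta$ is an algebraic unit with $|\zeta|\neq1$, so it is not in $K$. Put $c_0=\min\{1,c(a/q)\}$ and $P_\pm(x,y)=x^2\pm qxy+y^2$. We first show that $|P_\pm|\ge c_0|q|^2/3$ on $\Lambda_a\setminus\{0\}$.

Among all choices of sign and of nonzero $(x,y)\in\Lambda_a$ giving a fixed value $P_\pm(x,y)$, take one with $|x|^2+|y|^2$ minimal. The vectors $(x,y\pm qx)$ and $(x\pm qy,y)$ lie in $\Lambda_a$, and
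$$P_\mp(x,y\pm qx)=P_\mp(x\pm qy,y)=P_\pm(x,y).$$
By minimality $|y\pm qx|\ge|y|$, and hence $|y\pm qx|\ge|qx|/2$. Similarly $|x\pm qy|\ge|qy|/2$. If one of $x,y$ is zero, the other is a nonzero multiple of $q$, and $|P_\pm(x,y)|\ge|q|^2$. If $0<|x|\le|y|$, then by \eqref{lat}
$$|P_\pm(x,y)|\ge|y|\,|y\pm qx|-|x|^2\ge(|q|/2-1)|xy|\ge c_0|q|^2/3.$$
The case $0<|y|\le|x|$ is symmetric.

Now let $x,m\in\Gamma$ with $x\neq0$. We may assume that $|xz-m|\le1$. Put $y=ax-mq$, so that $y-\zeta x=q(xz-m)$. Since $|\zeta-\zeta^{-1}|\le2|q|$, we have $|y-\zeta^{-1}x|\le3|qx|$. Therefore
$$c_0|q|^2/3\le|P_-(x,y)|=|y-\zeta x|\,|y-\zeta^{-1}x|\le3|q|^2|x|\,|xz-m|,$$
which is the assertion. \qed

\begin{corollary}\label{fields}
Let $K'\subset\C$ be a quadratic extension of $K$, and let $\ell=2+{\rm Reg}(K')$, where ${\rm Reg}$ denotes the regulator. Then $K'$ contains a quadratic surd $z$ over $K$ with
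$$c(z)\gg(\ell^{1/4}\log\ell)^{-1}.$$
For every algorithm of radius $\rho<1$ the expansion of $z$ is eventually periodic, and $|a_n|\ll(1-\rho^2)^{-1}\ell^{1/4}\log\ell$ for all $n\ge1$.
\end{corollary}

\proof Dividing a fundamental unit of $K'$ by its conjugate over $K$, and inverting if necessary, we get a unit $\zeta_0$ of relative norm $1$ with $\log|\zeta_0|=-{\rm Reg}(K')$. Let $\zeta$ be the least positive power of $\zeta_0$ for which $q=\zeta+\zeta^{-1}\in\Gamma$ satisfies $|q|\ge\max\{C,16\}$, with $C$ as in Theorem~\ref{main}. Then $\log|q|\ll\ell$, and Theorem~\ref{main} and Proposition~\ref{surd} produce $z$.

The bound on the partial quotients follows from Proposition~\ref{pq}. In the notation of its proof $\theta_n\to0$ and $|q_n\theta_n|\ge c(z)$, so $|q_n|\to\infty$. Periodicity then follows from the Lagrange theorem of \cite[Theorem 4.2]{D}. \qed

\begin{remark}
The exponent $1/4$ comes from two opposing requirements. The saving in Proposition~\ref{indep} has to outweigh the size $B$ of the weight, which needs $\log N\gg L/M^2$. The middle scales are removed by a union bound, which needs $\log N\ll M^2$. A smaller exponent would require joint information on many middle scales, and the present argument does not supply it.
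\end{remark}

\end{document}
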